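\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem,parskip,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Poisson Representability and Infinite Divisibility:\\ A Proof by Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forsstr\"om, Gantert and Steif showed that a mixture of product measures on $\{0,1\}^{\N}$ with random density $Q$ is the union of a Poisson process of sets exactly when $-\log(1-Q)$ is infinitely divisible. We give a short, self-contained proof, which includes the formulas relating the intensity measure to the drift and the L\'evy measure. Its one real step is to compute in two ways the intensity of the sets that meet a random sample of sites. We also give short proofs of three other results of their paper: (1) de Finetti's theorem for infinite measures, (2) the non-representability of the low temperature Curie-Weiss model, and (3) the criterion for Markov chains and renewal processes.
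\end{abstract}

\tableofcontents

\section{Introduction}

Fix a countable set $S$ and a $\sigma$-finite Borel measure $\nu$ on the space $\mathcal{P}(S)\setminus\{\emptyset\}\subseteq\{0,1\}^S$ of its nonempty subsets. Take a Poisson process of sets with intensity $\nu$, and write $X^\nu\in\{0,1\}^S$ for the indicator function of their union.

\begin{definition}[\cite{fgs}]
The measure $\nu$ represents a process $X$ if $X\overset{d}{=}X^\nu$. The class of processes having such a representation is denoted by $\cR$.
\end{definition}

We keep the notation of~\cite{fgs}. Thus $\cS_i$ consists of the sets containing $i$, and $\cS_A^\cup$ of the sets meeting $A$. The product measure with density $p$ is $\Pi_p$, and $[n]=\{1,\dots,n\}$. The process vanishes on $A$ when no Poisson set falls in $\cS_A^\cup$, so
\begin{equation}\label{eq:void}
P\bigl(X^\nu(A)\equiv0\bigr)=e^{-\nu(\cS_A^\cup)}.
\end{equation}

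\begin{example}[cf.\ {\cite[Examples 4.1 and 4.3]{fgs}}]
Take $S=\N$ and $\nu=\gamma\sum_i\delta_{\{i\}}+a\Pi_x$ with $0<x<1$. Then $X^\nu$ is a mixture of product measures. Its density $Q$ satisfies $1-Q=e^{-\gamma}(1-x)^K$, where $K$ is Poisson with mean $a$. Hence $-\log(1-Q)$ is a constant plus a multiple of a Poisson variable.
\end{example}

The main theorem of Forsstr\"om, Gantert and Steif, \cite[Theorem 4.5]{fgs}, says that this example is typical. A permutation invariant process on $\N$ belongs to $\cR$ exactly when $-\log(1-Q)$ is infinitely divisible, and $\nu$ can be read off from the drift and the L\'evy measure. Our aim is to prove this with as little machinery as possible.

In~\cite{fgs}, the invariant measures $\nu$ are first classified, by cutting $\nu$ into finite pieces and applying de Finetti's theorem (see also Crane~\cite{crane}). The law of $Q$ is then found by conditioning on the densities of the Poisson sets. Closely related theorems had appeared earlier in other language. Br\"uck, Mai and Scherer~\cite{bms} treat all exchangeable min-infinitely divisible sequences, using de Finetti's theorem and L\'evy measures on path space. Mai, Scherer and Shenkman~\cite{mss} treat multivariate geometric laws, using completely alternating sequences. The latter gives the shortest earlier route we know of. One checks the signs of all iterated differences of $n\mapsto\nu(\cS_{[n]}^\cup)$ and applies~\cite[Theorem 1.6 and Corollary 4.2]{gp}, which rest on Hausdorff's characterization of moment sequences.

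Each of these arguments obtains the L\'evy measure from another representation theorem. We construct it directly, as a limit of the distributions under $\nu$ of the density of a set in $[N]$. This takes one exchange of integrals and one weakly convergent subsequence. There is no decomposition of $\nu$, no conditioning and no calculus of finite differences, and the theorems of de Finetti, Hausdorff and L\'evy-Khintchine are not used. Beyond basic measure theory, we need only weak compactness of bounded families of measures on $[0,1]$, the Weierstrass approximation theorem, and the Laplace functional of a Poisson process.

The devices involved are classical. Sampling with replacement is the basis of the finite de Finetti theorem of Diaconis and Freedman~\cite{df}; see also Kirsch's proof by moments~\cite{kirsch}. The encoding~\eqref{eq:m} of the drift and the L\'evy measure by one finite measure can be found in~\cite[Section 2]{gp}. The simplification comes from applying the sampling argument to the infinite measure $\nu$ itself.

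Section~\ref{sec:background} contains definitions and two routine uniqueness statements. The main theorem is stated and proved in Section~\ref{sec:infinite}, see Theorem~\ref{thm:main}, and the classification of invariant measures follows as Corollary~\ref{cor:definetti}. The remaining results are supplements. In Section~\ref{sec:finite}, the same lemma is applied to finite systems such as the Curie-Weiss model. Section~\ref{sec:renewal} treats renewal processes by a separate direct computation, and Section~\ref{sec:questions} poses a question.

\section{Background definitions and first properties}\label{sec:background}

\begin{lemma}\label{lem:unique}
A measure $\nu$ represents $X$ if and only if $P(X(A)\equiv0)=e^{-\nu(\cS_A^\cup)}$ for all finite $A$. If the numbers $\nu(\cS_A^\cup)$, $A$ finite, are all finite, then they determine $\nu$.
\end{lemma}

\begin{proof}
The events $\{X(A)\equiv0\}$ form a generating $\pi$-system, so the first claim follows from~\eqref{eq:void}. Likewise, the sets $\cS_i\setminus\cS_A^\cup$ form a generating $\pi$-system on $\cS_i$ which contains $\cS_i$. They have measure $\nu(\cS_{A\cup\{i\}}^\cup)-\nu(\cS_A^\cup)$. This determines $\nu$ on each $\cS_i$, and these cover the space.
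\end{proof}

As in~\cite{fgs}, we define infinite divisibility by the form of the Laplace transform. The equivalence with the definition by convolution roots is not needed, but is proved in Remarks~\ref{rem:main}.

\begin{definition}
Let $\gamma\in[0,\infty)$, and let $\hat\sigma$ be a measure on $(0,\infty]$ with $\int\min(s,1)\,d\hat\sigma(s)<\infty$. A random variable $Z\in[0,\infty]$ is infinitely divisible with drift $\gamma$ and L\'evy measure $\hat\sigma$ if
\begin{equation}\label{eq:laplace}
-\log\E[e^{-tZ}]=\gamma t+\int(1-e^{-st})\,d\hat\sigma(s),\qquad t>0.
\end{equation}
\end{definition}

An atom of $\hat\sigma$ at $\infty$ accounts for the possibility that $Z=\infty$.

It is convenient to move everything to the unit interval by means of the bijection $\varphi\colon[0,1]\to[0,\infty]$, $\varphi(x)=-\log(1-x)$. Call $(\gamma,\sigma)$ \emph{admissible} if $\gamma\in[0,\infty)$ and $\sigma$ is a measure on $(0,1]$ with $\int x\,d\sigma(x)<\infty$. Since $1-e^{-s}\le\min(s,1)\le2(1-e^{-s})$, this says exactly that $\hat\sigma=\sigma\circ\varphi^{-1}$ is a L\'evy measure. The right side of~\eqref{eq:laplace} then becomes
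\[
\psi_{\gamma,\sigma}(t)\coloneqq\gamma t+\int\bigl(1-(1-x)^t\bigr)\,d\sigma(x).
\]
Admissible pairs are in bijection with finite measures $m$ on $[0,1]$, through $dm=\gamma\,d\delta_0+x\,d\sigma(x)$. For integers $n\ge1$, we have
\begin{equation}\label{eq:m}
\psi_{\gamma,\sigma}(n)=\int h_n\,dm,\qquad\text{where } h_n(x)\coloneqq\sum_{j=0}^{n-1}(1-x)^j,
\end{equation}
because $h_n(0)=n$ and $xh_n(x)=1-(1-x)^n$.

\begin{lemma}\label{lem:integers}
An admissible pair is determined by the values $\psi_{\gamma,\sigma}(n)$, $n\in\N$. If $-\log\E[e^{-nZ}]=\psi_{\gamma,\sigma}(n)$ for all $n\in\N$, then $Z$ is infinitely divisible with drift $\gamma$ and L\'evy measure $\sigma\circ\varphi^{-1}$.
\end{lemma}

\begin{proof}
By the Weierstrass theorem, a finite measure on $[0,1]$ is determined by its moments. This gives the first claim, since the $h_n$ span the polynomials.

For the second, let $(s_j)$ be a Poisson process with intensity $\hat\sigma=\sigma\circ\varphi^{-1}$, and set $Z'=\gamma+\sum_js_j$. The Laplace functional of this process is $\E\exp(-\sum_jf(s_j))=\exp(-\int(1-e^{-f})\,d\hat\sigma)$ for measurable $f\ge0$; see~\cite[Chapter 3]{lp}. Taking $f(s)=ts$ shows that $Z'$ satisfies~\eqref{eq:laplace}. So $e^{-Z}$ and $e^{-Z'}$ have the same moments, and hence the same law.
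\end{proof}

\section{Infinite permutation invariant processes}\label{sec:infinite}

\subsection{The characterization}

In this section $S=\N$. To an admissible pair we attach the measure
\[
\nu_{\gamma,\sigma}\coloneqq\gamma\sum_{i\in\N}\delta_{\{i\}}+\int_{(0,1]}\Pi_x\,d\sigma(x).
\]
For $x>0$, the measure $\Pi_x$ lives on infinite sets, so each singleton has weight exactly $\gamma$. Also $\Pi_x(\cS_A^\cup)=1-(1-x)^{|A|}$, and therefore
\begin{equation}\label{eq:hit}
\nu_{\gamma,\sigma}(\cS_A^\cup)=\psi_{\gamma,\sigma}(|A|)<\infty\qquad\text{for finite }A\neq\emptyset.
\end{equation}

The following is~\cite[Theorem 4.5]{fgs}. In part~(a), the form of $\nu$ is a hypothesis there and a conclusion here.

\begin{theorem}\label{thm:main}
Let $X\sim\int_0^1\Pi_p\,d\mu(p)$, where $\mu\ne\delta_1$ is a probability measure on $[0,1]$. Let $Q\sim\mu$ and $Z=-\log(1-Q)$. Then $X\in\cR$ if and only if $Z$ is infinitely divisible. More precisely, the following hold.
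\begin{enumerate}[label=(\alph*)]
\item If $\nu$ represents $X$, then $\nu=\nu_{\gamma,\sigma}$ for a unique admissible pair, and $Z$ is infinitely divisible with drift $\gamma=\nu(\{1\})$ and L\'evy measure $\sigma\circ\varphi^{-1}$.
\item If $Z$ is infinitely divisible with drift $\gamma$ and L\'evy measure $\hat\sigma$, and $\sigma$ is the image of $\hat\sigma$ under $s\mapsto1-e^{-s}$, then $\nu_{\gamma,\sigma}$ is the unique measure representing $X$.
\end{enumerate}
\end{theorem}

All of the work is in the next lemma. For the theorem, one may take $\nu_N=\nu$ throughout. Letting the measure vary does not change the proof and will be useful later.

\begin{lemma}[Sampling lemma]\label{lem:sampling}
For infinitely many $N$, let $\nu_N$ be a measure on $\mathcal{P}(\N)\setminus\{\emptyset\}$ such that, for nonempty $A\subseteq[N]$, the value $\nu_N(\cS_A^\cup)=\psi_N(|A|)$ depends only on $|A|$. Suppose that $\psi_N(n)\to\psi(n)<\infty$ for each $n\in\N$. Then there is an admissible pair with $\psi(n)=\psi_{\gamma,\sigma}(n)$ for all $n\in\N$.
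\end{lemma}

\begin{proof}
Let $\rho_N(B)=|B\cap[N]|/N$, and let $m_N$ be the image under $\rho_N$ of the measure $\rho_N\,d\nu_N$. Fix $n$, draw $n$ sites from $[N]$ independently and uniformly, and let $R$ be the set of sites drawn. A fixed set $B$ meets $R$ with probability $1-(1-\rho_N(B))^n=\rho_N(B)\,h_n(\rho_N(B))$. Integrating over $B$ gives
\begin{equation}\label{eq:key}
\int h_n\,dm_N=\int P(B\cap R\neq\emptyset)\,d\nu_N(B)=\E\bigl[\nu_N(\cS_R^\cup)\bigr]=\E\bigl[\psi_N(|R|)\bigr].
\end{equation}
Since $1\le|R|\le n$ and $P(|R|<n)\le n^2/N$, the right side tends to $\psi(n)$.

As $h_1=1$, the total mass of $m_N$ tends to $\psi(1)<\infty$. Hence a subsequence converges weakly to a finite measure $m$ on $[0,1]$. Then $\psi(n)=\int h_n\,dm$ for every $n$, which is the claim by~\eqref{eq:m}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\psi(n)=-\log\E[e^{-nZ}]$, which is finite since $\mu\ne\delta_1$. For finite $A$ we have $P(X(A)\equiv0)=\E[(1-Q)^{|A|}]=e^{-\psi(|A|)}$. By Lemma~\ref{lem:unique}, a measure $\nu$ represents $X$ exactly when
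\begin{equation}\label{eq:criterion}
\nu(\cS_A^\cup)=\psi(|A|)\qquad\text{for all finite }A\ne\emptyset,
\end{equation}
and there is at most one such measure.

In~(b), we are given that $\psi=\psi_{\gamma,\sigma}$. So $\nu_{\gamma,\sigma}$ satisfies~\eqref{eq:criterion}, by~\eqref{eq:hit}.

In~(a), equation~\eqref{eq:criterion} lets us apply Lemma~\ref{lem:sampling} with $\nu_N=\nu$. It yields an admissible pair with $\psi=\psi_{\gamma,\sigma}$ on $\N$. By Lemma~\ref{lem:integers}, this pair is unique and $Z$ is infinitely divisible with drift $\gamma$ and L\'evy measure $\sigma\circ\varphi^{-1}$. Part~(b) now gives $\nu=\nu_{\gamma,\sigma}$, and in particular $\nu(\{1\})=\gamma$.
\end{proof}

\subsection{A de Finetti theorem as a consequence}

The classification from which the argument in~\cite{fgs} starts is now immediate.

\begin{corollary}[\cite{crane}, {\cite[Theorem 4.4]{fgs}}]\label{cor:definetti}
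If a measure $\nu$ on $\mathcal{P}(\N)\setminus\{\emptyset\}$ is invariant under finite permutations and $\nu(\cS_1)<\infty$, then $\nu=\nu_{\gamma,\sigma}$ for a unique admissible pair.
\end{corollary}

\begin{proof}
The value $\nu(\cS_A^\cup)\le|A|\,\nu(\cS_1)$ depends only on $|A|$. By Lemma~\ref{lem:sampling} and~\eqref{eq:hit}, there is an admissible pair such that it equals $\nu_{\gamma,\sigma}(\cS_A^\cup)$ for all finite $A$. Now apply Lemmas~\ref{lem:unique} and~\ref{lem:integers}.
\end{proof}

\begin{remarks}\label{rem:main}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item The case $\mu=\delta_1$ is trivial. Then $X\equiv1$ is represented by every $\nu$ with all $\nu(\cS_i)=\infty$, such as counting measure on the finite nonempty sets. Also $Z\equiv\infty$ is its own convolution root of every order. So the equivalence still holds, and there is no admissible pair to identify.
\item The L\'evy-Khintchine theorem on $[0,\infty]$ is another case of Lemma~\ref{lem:sampling}, through the usual approximation (cf.~\cite[Section 4]{gp}). Suppose that $P(Z<\infty)>0$ and that, for each $N$, the variable $Z$ is distributed as a sum of $N$ independent copies of some $Z_N\ge0$. Let $\nu_N$ be the restriction of $N\,\E[\Pi_{1-e^{-Z_N}}]$ to nonempty sets. With $\psi(n)=-\log\E[e^{-nZ}]$, we get $\psi_N(n)=N(1-e^{-\psi(n)/N})\to\psi(n)$. Lemmas~\ref{lem:sampling} and~\ref{lem:integers} then give~\eqref{eq:laplace}. Conversely, if~\eqref{eq:laplace} holds, then $(\gamma/N,\hat\sigma/N)$ defines an $N$th root. Theorem~\ref{thm:main} is therefore proved for either definition of infinite divisibility.
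\end{enumerate}
\end{remarks}

\section{Finite permutation invariant processes}\label{sec:finite}

The sampling lemma only looks at the first $N$ sites, so it also constrains large finite systems. For $X_N\in\{0,1\}^N$, let $\bar X_N$ denote the fraction of ones.

\begin{theorem}\label{thm:finite}
For infinitely many $N$, let $X_N\in\cR$ be a permutation invariant process on $[N]$. If $\bar X_N$ converges in distribution to $Q$ and $P(Q<1)>0$, then $-\log(1-Q)$ is infinitely divisible.
\end{theorem}

\begin{proof}
Let $\nu_N$ represent $X_N$. Take $R$ as in the proof of Lemma~\ref{lem:sampling}, independent of $X_N$. Then $\E[(1-\bar X_N)^n]=P(X_N(R)\equiv0)$, and this differs by at most $n^2/N$ from $P(X_N([n])\equiv0)=e^{-\psi_N(n)}$. Hence $\psi_N(n)\to-\log\E[(1-Q)^n]<\infty$. Apply Lemmas~\ref{lem:sampling} and~\ref{lem:integers}.
\end{proof}

\begin{corollary}[{\cite[Theorem 5.1]{fgs}}]\label{cor:variance}
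For infinitely many $N$, let $X_N\in\cR$ be a permutation invariant process on $[N]$. If $P(\bar X_N\ge c)\to0$ for some $c<1$, then $\Var(\bar X_N)\to0$.
\end{corollary}

\begin{proof}
Any subsequential limit $Q$ of $\bar X_N$ satisfies $Q\le c$, so $-\log(1-Q)$ is bounded and infinitely divisible. The sum of the points of a Poisson process on $(0,\infty]$ is unbounded unless the intensity is zero. So the L\'evy measure vanishes and $Q$ is constant.
\end{proof}

\begin{example}[{\cite[Theorem 5.2]{fgs}}]
In the Curie-Weiss model below the critical temperature, $\bar X_N$ converges in distribution to the uniform law on two distinct points of $(0,1)$; see~\cite[Section IV.4]{ellis}. By Corollary~\ref{cor:variance}, the model lies in $\cR$ for at most finitely many $N$.
\end{example}

\section{Markov and renewal processes}\label{sec:renewal}

The other characterization in~\cite{fgs} can also be checked directly on the sets $\cS_A^\cup$. Its ingredients have a long history. Log-convexity characterizes the positive infinitely divisible renewal sequences~\cite{kendall}, and the sets left uncovered by Poisson intervals were studied as regenerative sets in~\cite{ffs}. For Markov chains, another simplified proof is given in~\cite{f}.

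By a \emph{renewal process} we mean a stationary process $X\in\{0,1\}^{\mathbb Z}$ such that $T=\min\{j\ge0\colon X_j=0\}$ is a.s.\ finite, and whose past and future are independent given $X_0=0$. Let $c_k=P(X_0=X_k=0)$ and $u_k=c_k/c_0$. For $A=\{a_1<\dots<a_n\}$, we then have
\begin{equation}\label{eq:renewal}
P\bigl(X(A)\equiv0\bigr)=c_0\prod_{i<n}u_{a_{i+1}-a_i}.
\end{equation}

\begin{theorem}[{\cite[Theorems 3.1 and 3.5]{fgs}}]
A renewal process belongs to $\cR$ if and only if $c_{k-1}c_{k+1}\ge c_k^2$ for all $k\ge1$. The representing measure then lives on finite intervals, and gives weight $\log(c_{k-1}c_{k+1}/c_k^2)$ to each interval with $k$ sites. In particular, every irreducible, stationary, positively associated Markov chain on $\{0,1\}$ belongs to $\cR$.
\end{theorem}

\begin{proof}
Suppose that $\nu$ represents $X$. Then $\nu(\cS_A^\cup)\le-|A|\log c_0$, so all $u_k$ are positive. Moreover,
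\[
\nu(\cS_{A\cup B}^\cup)+\nu(\cS_{A\cap B}^\cup)\le\nu(\cS_A^\cup)+\nu(\cS_B^\cup).
\]
For $A=\{0,1,k+1\}$ and $B=\{0,k,k+1\}$, equations~\eqref{eq:void} and~\eqref{eq:renewal} turn this into $u_1^2u_{k-1}u_{k+1}\ge u_1^2u_k^2$.

Conversely, assume the inequalities. Some $c_k$ with $k\ge1$ is positive, and hence all are. The sequence $g(k)=\log(u_k/c_0)$ is convex and bounded above, so it is nonincreasing. Letting $k\to\infty$ in $c_0=\sum_{j\le k}P(T=j)u_{k-j}$ shows that $u_k\to c_0$, that is, $g(k)\to0$. The proposed measure $\nu$ gives an interval with $j$ sites the weight $w_j=g(j-1)-2g(j)+g(j+1)\ge0$. Telescoping twice, we get, for $k\ge0$,
\[
\nu(\cS_0\cap\cS_k)=\sum_{a,b\ge0}w_{k+1+a+b}=\sum_{a\ge0}\bigl(g(k+a)-g(k+a+1)\bigr)=g(k).
\]
If an interval meets $A=\{a_1<\dots<a_n\}$, then the number of points $a_i$ it contains is one more than the number of pairs $\{a_i,a_{i+1}\}$ it contains. Therefore
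\[
\nu(\cS_A^\cup)=ng(0)-\sum_{i<n}g(a_{i+1}-a_i)=-\log P\bigl(X(A)\equiv0\bigr),
\]
by~\eqref{eq:renewal}. By Lemma~\ref{lem:unique}, $\nu$ is the unique measure representing $X$.

For the Markov chain, $c_k=r^2+r(1-r)\lambda^k$, where $r=c_0$ and $\lambda\ge0$ is the correlation of $X_0$ and $X_1$. Thus $c_{k-1}c_{k+1}-c_k^2=r^3(1-r)\lambda^{k-1}(1-\lambda)^2\ge0$.
\end{proof}

\section{Questions}\label{sec:questions}

\begin{enumerate}[label=Q\arabic*]
\item Theorem~\ref{thm:finite} gives no obstruction when $Q$ is constant, as it is for the high temperature Curie-Weiss model (see~\cite[Q1]{fgs}). The identity~\eqref{eq:key}, however, is exact for every $N$ and $n$. Does it give further obstructions when $n$ grows with $N$?
\end{enumerate}

\end{document}
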